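\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NI}{\mathbb{N}_0}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gmin}{g_{\min}}
\newcommand{\gmax}{g_{\max}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\title{Weierstrass semigroups on double and $N$-sheeted covers of curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a numerical semigroup of any genus $\gamma$ which has two generators or, more generally, is supersymmetric. We prove that every numerical semigroup of genus at least $3\gamma$ whose half is $H$ occurs at a ramification point of a double cover. The same holds for totally ramified points on covers of any degree $N$, provided that the gaps are nearly equidistributed among the non-zero residues modulo $N$. Under this condition, and for arbitrary $H$, we show that being Weierstrass is equivalent to the existence of a vector bundle with prescribed pole orders on a curve of genus $\gamma$.

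\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 14H55, 14H30, 14H60\\
{\bf Key words:} Weierstrass semigroup, Double cover, Totally ramified point, Tschirnhausen bundle
\end{abstract}

\section{Introduction}

By a {\it numerical semigroup} we mean a cofinite submonoid $H$ of $\NI=\{0,1,2,\ldots\}$. The elements of $\NI\setminus H$ are its {\it gaps}, and their number is its {\it genus} $g(H)$. The monoid generated by $w_1,\ldots,w_s$ is written $\la w_1,\ldots,w_s\ra$. Curves are smooth, projective and irreducible over an algebraically closed field $k$ of characteristic $0$. For a point $P$ of a curve, the pole orders of the functions regular away from $P$ form the {\it Weierstrass semigroup} $H(P)$, whose genus is that of the curve. Hurwitz asked which numerical semigroups are {\it Weierstrass}, that is, of the form $H(P)$.

Let $N\geq2$, and let $\pi:\tC\to C$ be a covering of degree $N$ with a totally ramified point $\tP$ over $P$. We then say that $H(\tP)$ is {\it of $N$-covering type} over $(C,P)$, or {\it of double covering type} if $N=2$. The semigroup of the base point is $H(P)=d_N(H(\tP))$, where
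$$d_N(\tH)=\{h\in\NI\mid Nh\in\tH\}.$$
The problem is to decide, for a given $H$, which semigroups $\tH$ with $d_N(\tH)=H$ arise in this way.

For $N=2$ this has mostly been studied one base semigroup at a time. Put $\gamma=g(H)$. All $\tH$ with $g(\tH)\geq3\gamma$ occur when $\gamma\leq2$ (see \cite{HKO}), when $\gamma=3$ (Komeda \cite{Ko1}) and when $\gamma=4$ (Kim and Komeda \cite{KK1}). Komeda and Ohbuchi \cite{KO} settled $H=\la2,2\gamma+1\ra$. Kim and Komeda went on to plane quintics and sextics \cite{KK2,KK3}, whose total flexes have the semigroups $\la4,5\ra$ and $\la5,6\ra$. Some hypothesis on $H$ is needed, since there are counterexamples for every $\gamma\geq5$ \cite{Ko2}. For $N\geq3$, Torres \cite{To} showed that suitable semigroups force a curve to be an $N$-sheeted cover, and Cotterill, Pflueger and Zhang \cite{CPZ} realized certain of them on cyclic covers of hyperelliptic curves.

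This paper treats bases of arbitrary genus and covers of arbitrary degree. Let $a_1,\ldots,a_s\geq2$ be pairwise coprime, with product $A$. The semigroup $\la A/a_1,\ldots,A/a_s\ra$ is called {\it supersymmetric}. The case $s=2$ gives all numerical semigroups with two generators.

For a numerical semigroup $\tH$, let $g_i$ be the number of its gaps congruent to $i$ modulo $N$, so that $g_0=g(d_N(\tH))$. Let $\gmin$ and $\gmax$ be the least and the greatest of $g_1,\ldots,g_{N-1}$. We call $\tH$ {\it $N$-balanced} if
$$\gmin\geq\kappa_N\,(1+g_0+\gmax-\gmin).$$
Here $\kappa_2=9$, and for $N\geq3$ the constant $\kappa_N\geq9$ is supplied by the proof of Theorem \ref{criterion}. It depends only on $N$; we do not compute it. This is a condition of large genus which leaves the pattern of gaps within each residue class unrestricted. Indeed, any $\tH$ becomes $N$-balanced when a large multiple of $N$ is added to all its elements not divisible by $N$.

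\medskip
{\bf Main Theorem.} {\it Let $H$ be a supersymmetric semigroup, for instance any numerical semigroup with two generators. Let $\tH$ be a numerical semigroup with $d_N(\tH)=H$.\\
{\rm 1)} If $N=2$ and $g(\tH)\geq3g(H)$, then $\tH$ is of double covering type.\\
{\rm 2)} If $\tH$ is $N$-balanced, then $\tH$ is of $N$-covering type.}
\medskip

One explicit base curve serves for all $N$ and all $\tH$. For $H=\la a,b\ra$ it can be any curve $y^a=p(x)$ with $p$ separable of degree $b$. The coefficient $3$ in 1) is optimal (Proposition \ref{sharp}).

For arbitrary $H$ we prove that an $N$-balanced semigroup is Weierstrass if and only if a certain vector bundle of rank $N-1$ exists on a pointed curve with semigroup $H$ (Theorem \ref{criterion}). We also find the exact analogue of the theorem of \cite{KK1} in each degree $N\geq3$: all $N$-balanced semigroups with $g(d_N(\tH))=\gamma$ are Weierstrass if and only if $\gamma\leq2$ (Theorems \ref{low} and \ref{high}).

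Section 2 builds covers from vector bundles. Deopurkar and Patel \cite{DP} proved that every bundle on a curve is, up to twist, the Tschirnhausen bundle of a cover. From them we take the plan of smoothing a nodal cover with split bundle and then deforming the bundle. What has to be added is a totally ramified point inducing a prescribed flag, and a linear bound for the twist. Section 3 constructs the required line bundles by a periodic version of Hartshorne's distraction of monomial ideals \cite{Ha}, and proves the Main Theorem. The nearest result on line bundles known to us is the determination by Larson and Vemulapalli \cite{LV} of the splitting types on general curves in Hirzebruch surfaces. Sections 4 and 5 deal with $\gamma\leq2$ and $\gamma\geq3$.

\section{General theory}

Let $(C,P)$ be a pointed curve of genus $\gamma$. We put $R=\Gamma(C\setminus\{P\},\cO_C)$, $\rho(f)=-\operatorname{ord}_Pf$ and $r=N-1$. The letter $\xi$ stands for a local parameter at the point of $C$ under discussion.

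An {\it $H$-set} is a set $E$ with $H\subseteq E\subseteq\NI$ and $E+H\subseteq E$. For an effective divisor $D$ on $C\setminus\{P\}$ put
$$M(D)=\Gamma(C\setminus\{P\},\cO_C(D)),\qquad E(D)=\{\rho(f)\mid0\neq f\in M(D)\}.$$
Both $\deg D$ and the cardinality of $E(D)\setminus H(P)$ are equal to $\dim M(D)/R$.

A {\it flagged bundle} is a vector bundle $\cF$ of rank $r$ on $C$ with a complete flag $F_1\supset\cdots\supset F_r\supset0$ in its fibre at $P$. A local basis $u_1,\ldots,u_r$ at $P$ is {\it adapted} if $u_i,\ldots,u_r$ span $F_i$ for all $i$. For a rational section we set
$$\nu\Bigl(\sum f_iu_i\Bigr)=\max_i\{N\rho(f_i)-i\}.$$
The numbers $N\rho(f_i)-i$ are distinct modulo $N$, and any other adapted basis satisfies $\nu(u_i')=-i$. Hence $\nu$ depends only on the flag. Let $V(\cF)$ be the set of values of $\nu$ on the non-zero elements of $\Gamma(C\setminus\{P\},\cF)$.

\begin{lemma}\label{trace}
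Let $\pi:\tC\to C$ have degree $N$ and be totally ramified at $\tP$ over $P$. Let $\cF\subset\pi_*\cO_{\tC}$ be the kernel of the trace. Then $\cF$ has a local basis at $P$ with $\operatorname{ord}_{\tP}u_i=i$. For the flag defined by any such basis, $\nu$ is the pole order at $\tP$, and
$$H(\tP)=NH(P)\cup V(\cF).$$
\end{lemma}
\begin{proof}
The complete local ring at $\tP$ is $k[[x]]$ with $x^N=\xi$, and $x,\ldots,x^r$ form a basis of its trace zero part. This gives the basis $u_i$. The non-zero terms of a sum $f_0+\sum f_iu_i$ have distinct orders at $\tP$. The remaining assertions now follow from $\pi_*\cO_{\tC}=\cO_C\oplus\cF$.
\end{proof}

The next lemma is a form of the theorem of Torres \cite{To}. We prove the version that is needed.

\begin{lemma}\label{torres}
A Weierstrass semigroup $\tH$ with $\gmin\geq9g_0$ is of $N$-covering type.
\end{lemma}
\begin{proof}
Write $\tH=H(\tP)$, $H=d_N(\tH)$ and $\gamma=g_0$. Let $i+Nj_i$ be the least element of $\tH$ congruent to $i$, for $1\leq i\leq r$. Since $\tH$ contains $i+Nj_i+NH$, we have
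\begin{equation}\label{ji}
j_i\leq g_i\leq j_i+\gamma.
\end{equation}
Thus all elements of $\tH$ up to $8\gamma N$ lie in $NH$.

Put $m=2\gamma+1\in H$. The least elements $h_0=0,h_1,\ldots,h_{m-1}$ of $H$ in the residue classes modulo $m$ are at most $4\gamma$. Take functions $x$ and $y_j$ with polar divisors $Nm\tP$ and $Nh_j\tP$. The space $S=\bigoplus k[x]y_j$ attains every pole order in $NH$. It therefore contains $H^0(8\gamma N\tP)$, and with it all products $y_iy_j$. So $S$ is a ring, and its fraction field has degree $m$ over $k(x)$ and index $N$ in $k(\tC)$. The point $\tP$ is totally ramified over this field because it is so over $k(x)$.
\end{proof}

For $N=2$ the passage from divisors to covers is essentially Theorem 2.7 of \cite{KK1}.

\begin{proposition}\label{double}
Let $\tH=2H\cup(n+2E)$ be a numerical semigroup, where $H=H(P)$ and $n$ is the least odd element of $\tH$. Assume $g(\tH)\geq3\gamma$. Then $\tH$ is of double covering type over $(C,P)$ if and only if $E=E(D)$ for an effective divisor $D$ on $C\setminus\{P\}$.
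\end{proposition}
\begin{proof}
If a line bundle $\cF$ has $V(\cF)=n+2E$, division by a section of value $n$ identifies $\Gamma(C\setminus\{P\},\cF)$ with some $M(D)$, and $E(D)=E$. With Lemma \ref{trace} this proves necessity.

Conversely, let $E=E(D)$. Counting gaps gives $g(\tH)=2\gamma+\frac{n-1}2-\deg D$, so $\deg(nP-2D)\geq2\gamma+1$. Choose a reduced divisor $B\in|nP-2D|$ avoiding $P$, and a function $f$ with divisor $B+2D-nP$. On the double cover $y^2=f$ the function $y$ has a pole of order $n$ over $P$, and the integral closure of $R$ is $R\oplus yM(D)$. Its set of pole orders is $\tH$.
\end{proof}

In the next three lemmas $N\geq3$. We describe covers by their multiplication tables. Let $U$ be a vector space with basis $u_1,\ldots,u_r$, and put $W=\Hom(\Sym^2U,U)$. Consider the commutative algebra structures on $k\oplus U$ with unit $1$ in which the elements of $U$ have trace zero. Write $uv=\beta(u,v)+c(u,v)$ with $\beta(u,v)\in k$ and $c\in W$. Computing the trace of $uv$ in two ways gives
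$$(N-2)\beta(u,v)=\operatorname{tr}\bigl(c(u,\cdot)\circ c(v,\cdot)\bigr).$$
So $c$ determines the algebra, and these structures form a closed subscheme of $W$. Let $X$ be its open subscheme on which the algebra is generated by one element.

The group $\GL(U)$ acts on $X$, and the algebras isomorphic to $k^N$ form an open orbit. In particular $X$ is a cone. It does not contain $0$, since $r\geq2$. Let $\bar X\subset\mathbb P(W)$ be the corresponding quasi-projective scheme.

A {\it table} on a bundle $\cF$ of rank $r$ is a homomorphism $c:\Sym^2\cF\to\cF$ which takes its values in $X$ in local bases. It makes $\cO_C\oplus\cF$ an algebra, whose spectrum $C_c$ is finite and flat of degree $N$ over $C$. In a local basis at $Q\in C$, the first-order jet of $c$ is a point of the tangent bundle $TX$.

Two points of $X$ will be used. The point $c_\infty$ is the algebra $k[x]/(x^N)$ with $u_i=x^i$. The point $c_0$ is the algebra $k^N$, with primitive idempotents $v_0,\ldots,v_r$ and $u_i=v_i-1/N$.

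\begin{lemma}\label{jets}
The scheme $X$ is smooth and irreducible. There is a closed subset $\Sigma\subset TX$ of codimension $2$ such that $C_c$ is singular over $Q$ exactly when the jet of $c$ at $Q$ lies in $\Sigma$. The tangent space at $c_\infty$ is not contained in $\Sigma$.
\end{lemma}
\begin{proof}
Let $X'$ be the scheme of pairs consisting of $c\in X$ and a generator $x$ of the algebra. It is open in $X\times\mathbb A^N$ and maps onto $X$. To give such a pair is to give a monic polynomial $f$ of degree $N$ and a basis of the trace zero part of $k[x]/(f)$, and this description holds over any $k$-algebra. Hence $X'\cong\mathbb A^N\times\GL_r$, which proves the first assertion.

Near $Q$ the scheme $C_c$ has an equation $f_0(x)+\xi f_1(x)+\cdots=0$, where $f_0$ is monic of degree $N$ and $\deg f_1<N$. It is singular over $Q$ if and only if $f_0$, $f_0'$ and $f_1$ have a common root. This condition depends only on the algebra modulo $\xi^2$. It is closed of codimension $2$ in $TX'$, and $TX'\to TX$ is smooth and surjective. Finally, the equation $x^N=\xi$ gives a tangent vector at $c_\infty$ outside $\Sigma$.
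\end{proof}

For a table $c$, let $\cN_c\subset\mathcal Hom(\Sym^2\cF,\cF)$ be the subbundle formed by the tangent spaces of $X$ along $c$. It is the normal bundle of $c$, regarded as a section of a fibre bundle with fibre $X$.

Recall that a morphism from $\mathbb P^1$ to a smooth variety is {\it free} if the pull-back of the tangent bundle is globally generated, and {\it very free} if it is ample. We use two facts about a smooth variety $Z$, which need not be complete.

(a) A chain of free curves can be smoothed while one of its smooth points is kept fixed \cite[II.7.6]{Kol}.

(b) If $Z$ contains a very free curve, there is a largest open subset $Z^0\neq\emptyset$ in which any finitely many points lie on a very free curve. Every rational curve in $Z$ meeting $Z^0$ lies in $Z^0$ (\cite[IV.3.9.4]{Kol}, \cite[Proposition 10]{HT}).

\begin{lemma}\label{rational}
There is a $W$-valued binary form $Y$, of some degree $e\geq1$, which is a table on $\cO_{\mathbb P^1}(-e)^r$ and satisfies $Y(1,0)=c_0$ and $Y(0,1)=c_\infty$, and for which $\cT=\cN_Y$ is ample.
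\end{lemma}
\begin{proof}
A rational curve in $\bar X$ meeting the open orbit is free, because the group action generates the tangent bundle generically along it.

For $b\in k^r$ let $\tau(b)$ be the algebra
$$k[v_1,\ldots,v_r]/(v_i^2-b_iv_i,\ v_iv_j\ (i\neq j)),\qquad u_i=v_i-b_i/N.$$
As an element of $W$ it is linear in $b$, and $\tau(1,\ldots,1)=c_0$. If at most one $b_i$ vanishes, the algebra is $k^N$ or $k^{N-2}\times k[\varepsilon]/(\varepsilon^2)$, so $\tau(b)\in X$. Suppose that the $b_i$ are distinct and non-zero. Then $\tau(b)=\operatorname{diag}(b)^{-1}c_0$, and the whole line joining $[c_0]$ and $[\tau(b)]$ lies in $\bar X$. Every invertible diagonal matrix $g$ is a product of two matrices with distinct diagonal entries, so two such lines join $[c_0]$ to $[gc_0]$.

The stabilizer of $c_0$ permutes the vectors $u_0,\ldots,u_r$ arbitrarily, where $u_0=-\sum_{i\geq1}u_i$. The same conclusion therefore holds for each torus $G_i$ which is diagonal in the basis $(u_l)_{l\neq i}$. For distinct $i,j\geq1$, the Lie algebra of $G_i$ contains the map $u_j\mapsto u_j$, $u_i\mapsto-u_j$ which kills the other $u_l$. These maps and the diagonal matrices span $\operatorname{End}(U)$. Hence the $G_i$ generate $\GL(U)$, which is then a finite product of them \cite[Proposition 2.2]{Bo}.

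Thus a chain of boundedly many free lines joins $[c_0]$ to any point of the open orbit. By (a), the rational curves of bounded degree through $[c_0]$ sweep out a dense subset of $\bar X$. One family of them is dominant, and its general member is very free by generic smoothness \cite[II.3.10]{Kol}. The set $\bar X^0$ of (b) is $\GL(U)$-invariant, so it contains the open orbit.

Next consider the multiplication
$$u_iu_j=\begin{cases}\lambda u_{i+j}&(i+j<N),\\ \lambda\mu&(i+j=N),\\ \mu u_{i+j-N}&(i+j>N).\end{cases}$$
For $\lambda\neq0$ this is $k[x]/(x^N-\mu/\lambda)$ with $u_i=\lambda x^i$. The case $\mu\neq0$ is symmetric under $i\mapsto N-i$. We obtain a line in $\bar X$ through $[c_\infty]$ which meets the open orbit. By (b), a very free curve $y:\mathbb P^1\to\bar X$ passes through $[c_0]$ and $[c_\infty]$. In suitable coordinates it is given by a form $Y$ with $Y(1,0)=c_0$ and $Y(0,1)=c_\infty$.

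There is an exact sequence $0\to\cO\to\cT\to y^*T\bar X\to0$. The partial derivatives of $Y$ define a map $\cO(1)^2\to\cT$, whose image contains $\cO$ by Euler's identity. A map from $\cT$ to a line bundle of degree $\leq0$ kills this image. It thus factors through the ample bundle $y^*T\bar X$, and is zero. Hence $\cT$ is ample.
\end{proof}

We fix one such $Y$ for each $N$. A table $c$ will be called {\it flexible} if $H^1(\cN_c(-Z))=0$ for all effective divisors $Z$ of degree at most $3$. This is an open condition in families, since these divisors form a complete family.

\begin{lemma}\label{split}
There is a constant $\kappa'$, depending only on $N$, with the following property. Let $L_1,\ldots,L_r$ be line bundles on $C$ with
$$\delta\leq\deg L_i\leq\delta+w,\qquad\delta\geq\kappa'(1+\gamma+w),$$
and let $u_i$ generate $L_i^{-1}$ at $P$. Then $\cF=\bigoplus L_i^{-1}$ has a flexible table $c$ with $c(P)=c_\infty$.
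\end{lemma}
\begin{proof}
Put $l=\lfloor(\delta-2\gamma-1)/e\rfloor$ and $\Lambda=\cO_C(lP)$. The degree of $L_i\otimes\Lambda^{-e}$ lies between $2\gamma+1$ and $2\gamma+e+w$. Choose reduced divisors $D_i\in|L_i\otimes\Lambda^{-e}|$, disjoint from each other and from $P$, and put $D=\sum D_i$. If $\kappa'$ is large in terms of $e$ and $r$, then
\begin{equation}\label{ell}
l\geq\deg D+2\gamma+2.
\end{equation}
So $\Lambda(-D)$ and $\Lambda(-P)$ are base point free. We can therefore choose sections $z_0,z_1$ of $\Lambda$ without common zeros such that $z_1$ vanishes on $D$ and $z_0$ vanishes at $P$. Let $\varphi=(z_0:z_1):C\to\mathbb P^1$. Then $c'=Y(z_0,z_1)$ is a table on $\cF'=(\Lambda^{-e})^r$, with $\cN_{c'}=\varphi^*\cT$. Its value is $c_0$ along $D$ and $c_\infty$ at $P$, in the trivializations given by $z_0$ and $z_1$ respectively.

Identify $\cF$ with $\bigoplus\Lambda^{-e}(-D_i)\subset\cF'$. At a point $Q$ of $D_i$ the completion of the algebra $\cO_C\oplus\cF'$ is $k[[\xi]]^N$. The completion of $\cO_C\oplus\cF$ is the inverse image of the span of $1$ and the $v_j$ with $j\neq0,i$, namely
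$$\{(f_0,\ldots,f_r)\in k[[\xi]]^N\mid f_0\equiv f_i\bmod\xi\}.$$
This is a subalgebra, with fibre $k^{N-2}\times k[\varepsilon]/(\varepsilon^2)$. Hence $c'$ restricts to a table $c$ on $\cF$.

Since $\cF'(-D)\subset\cF\subset\cF'$, we have
$$\mathcal Hom(\Sym^2\cF',\cF')(-D)\subset\mathcal Hom(\Sym^2\cF,\cF).$$
The subbundle $\cN_c$ agrees with $\cN_{c'}$ outside $D$, so it contains $(\varphi^*\cT)(-D)$ with torsion quotient. The bundle $\varphi^*\cT$ is a sum of positive powers of $\Lambda$. By \eqref{ell} we get $H^1((\varphi^*\cT)(-D-Z))=0$ for $\deg Z\leq3$, so $c$ is flexible. A diagonal automorphism of $\cF$ adjusts the generators at $P$.
\end{proof}

We can now prove the general criterion, for every $N\geq2$.

\begin{theorem}\label{criterion}
Let $\tH$ be an $N$-balanced numerical semigroup. The following are equivalent:\\
{\rm 1)} $\tH$ is Weierstrass.\\
{\rm 2)} $\tH$ is of $N$-covering type.\\
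{\rm 3)} There are a pointed curve $(C,P)$ with $H(P)=d_N(\tH)$ and a flagged bundle $\cF$ on it with $V(\cF)=\tH\setminus N\mathbb Z$.\\
If {\rm 3)} holds, the covering can be taken over $(C,P)$.
\end{theorem}
\begin{proof}
Lemmas \ref{torres} and \ref{trace} show that 1) and 2) are equivalent and imply 3). Assume 3). For $N=2$ apply Proposition \ref{double} and the first sentence of its proof. Let $N\geq3$, and put $\sigma=1+\gamma+\gmax-\gmin$ and $l=\gmax+2\gamma$.

First we filter $\cF$ by line bundles of controlled degree. The dimension $h^0(\cF(jP))$ is the number of elements of $V(\cF)$ less than $Nj$. All gaps of $H(P)$ are less than $2\gamma$, so \eqref{ji} gives
$$h^0(\cF(jP))=\sum_{i=1}^r(j-g_i)\qquad(j\geq l).$$
The right side is linear in $j$, and hence equals $\chi(\cF(jP))$. It follows that $H^1(\cF(lP))=0$ and
$$\deg\cF(lP)=\sum_{i=1}^r(l-g_i)+r(\gamma-1)\leq3r\sigma-r.$$
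Every non-zero quotient bundle $\mathcal Q$ of $\cF(lP)$ has $H^1(\mathcal Q)=0$. Thus $\chi(\mathcal Q(P))>0$, and $\mathcal Q$ has a line subbundle of degree at least $-1$. By induction, $\cF(lP)$ has a filtration whose quotients are line bundles of degree at least $-1$, and therefore at most $3r\sigma$. The corresponding quotients $L_i^{-1}$ of $\cF$ satisfy
$$l-3r\sigma\leq\deg L_i\leq l+1.$$
We have $l\geq\kappa_N\sigma$. Choose $\kappa_N$ so large, in terms of $r$ and $\kappa'$, that Lemma \ref{split} applies to the $L_i$.

Next we pass from the split bundle to $\cF$. Any two complete flags of a vector space admit a common basis, up to order. So we may take an adapted basis $u_1,\ldots,u_r$ at $P$ such that each step of the filtration is locally spanned by some of the $u_i$. We number the quotients so that $u_i$ generates $L_i^{-1}$. In local bases ordered according to the filtration, the transition matrices of $\cF$ are upper triangular. Multiplying their $(i,j)$ entries by $t^{j-i}$ gives a family $\cF_t$, $t\in\mathbb A^1$, with a distinguished basis at $P$. Here $\cF_0=\bigoplus L_i^{-1}$, while $\cF_t\cong\cF$ as flagged bundles for $t\neq0$.

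Let $\mathcal S\to\mathbb A^1$ be the scheme of tables on the $\cF_t$ with value $c_\infty$ at $P$. These are sections of a smooth quasi-projective fibre bundle through a given point. Their deformations have tangent space $H^0(\cN_c(-P))$ and obstructions in $H^1(\cN_c(-P))$ (see \cite[II.1.7]{Kol}). Hence $\mathcal S\to\mathbb A^1$ is smooth at each flexible table. Lemma \ref{split} provides one over $t=0$, so there is one over some $t\neq0$. We obtain a non-empty smooth variety $\mathcal S_1$ of flexible tables on $\cF$, open in the scheme of all tables with $c(P)=c_\infty$ in a fixed adapted basis.

Finally we show that $C_c$ is smooth for general $c\in\mathcal S_1$. For $Q\neq P$, the map $\mathcal S_1\to TX$ taking the jet at $Q$ is smooth, because $H^1(\cN_c(-P-2Q))=0$. By Lemma \ref{jets}, the tables for which $C_c$ is singular over $Q$ have codimension at least $2$. As $Q$ varies, they fill a subset of codimension at least $1$. Likewise, the jet map at $P$ from $\mathcal S_1$ to $T_{c_\infty}X$ is smooth, because $H^1(\cN_c(-2P))=0$. So a general $C_c$ is also smooth over $P$.

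The fibre of $C_c$ over $P$ is $\operatorname{Spec}k[x]/(x^N)$, with $u_i=x^i$. Hence $C_c$ is connected and has a totally ramified point $\tP$ over $P$, at which $u_i$ vanishes to order $i$. Lemma \ref{trace} gives $H(\tP)=NH(P)\cup V(\cF)=\tH$.
\end{proof}

\begin{corollary}\label{allsets}
Let $H=H(P)$, and suppose that every $H$-set is of the form $E(D)$ on $(C,P)$. Then every $N$-balanced numerical semigroup $\tH$ with $d_N(\tH)=H$ is of $N$-covering type over $(C,P)$.
\end{corollary}
\begin{proof}
Let $Nl_i-i$ be the least element of $\tH$ congruent to $-i$. This residue class of $\tH$ equals $Nl_i-i+NE_i$ for an $H$-set $E_i$. Write $E_i=E(D_i)$. Take $\cF=\bigoplus\cO_C(D_i-l_iP)$, with the flag given by $u_i=\xi^{l_i}$ in the $i$-th summand. A function $f$ in that summand has value $N\rho(f)+Nl_i-i$. Thus $V(\cF)=\tH\setminus N\mathbb Z$, and Theorem \ref{criterion} applies.
\end{proof}

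\section{Numerical semigroups $\tH$ with $d_N(\tH)$ supersymmetric}

In this section $H=\la w_1,\ldots,w_s\ra$, where $w_i=A/a_i$ as in the introduction. Choose monic polynomials
$$p_i(x)=\prod_{j=0}^{a_i-1}(x-\alpha_{i,j})\qquad(1\leq i\leq s),$$
no two of which have a critical value in common. The affine curve
\begin{equation}\label{curve}
p_1(x_1)=p_2(x_2)=\cdots=p_s(x_s)=t
\end{equation}
is smooth by the Jacobian criterion. Its coordinate ring $R$ is free of rank $A$ over $k[t]$. At any place over $t=\infty$ the ramification index is divisible by each $a_i$, and so equals $A$. Hence the curve is irreducible, and its smooth completion $C$ has a single point $P$ at infinity. We have $\rho(t)=A$ and $\rho(x_i)=w_i$.

\begin{theorem}\label{newton}
For every curve \eqref{curve} we have $H(P)=H$, and every $H$-set is of the form $E(D)$.
\end{theorem}
\begin{proof}
By the Chinese remainder theorem, every integer $n$ has a unique expression
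$$n=qA+\sum_{i=1}^sm_iw_i,\qquad q\in\mathbb Z,\quad0\leq m_i<a_i.$$
Moreover, $n\in H$ if and only if $q\geq0$. Define
$$\psi_n=t^q\prod_{i=1}^s\ \prod_{j<m_i}(x_i-\alpha_{i,j})\in k(C).$$
Then $\rho(\psi_n)=n$. The $\psi_n$ with $n\in H$ form a basis of $R$, so $H(P)=H$.

The essential point is that, for all integers $n$,
\begin{equation}\label{shift}
x_i\psi_n=\psi_{n+w_i}+\alpha_{i,m_i}\psi_n.
\end{equation}
If $m_i<a_i-1$, this is immediate from the definition. If $m_i=a_i-1$, the factor $x_i-\alpha_{i,m_i}$ completes the product $p_i(x_i)=t$. This replaces $(q,m_i)$ by $(q+1,0)$, as does the passage from $n$ to $n+w_i$.

Let $E$ be an $H$-set, and let $M$ be the linear span of the $\psi_n$ with $n\in E$. By \eqref{shift}, $M$ is an $R$-module. It contains $R$ with finite codimension, so it is a fractional ideal of the Dedekind domain $R$. Hence $M=M(D)$ for an effective divisor $D$. Its basis elements have distinct pole orders, and therefore $E(D)=E$.
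\end{proof}

\begin{proof}[Proof of Main Theorem]
Take any curve \eqref{curve}. Part 1) follows from Theorem \ref{newton} and Proposition \ref{double}, since the set $E$ there is an $H$-set. Part 2) follows from Theorem \ref{newton} and Corollary \ref{allsets}.
\end{proof}

This settles the case of total flexes of plane curves in all degrees.

\begin{corollary}
Let $m\geq3$. Every numerical semigroup $\tH$ with $d_2(\tH)=\la m-1,m\ra$ and $g(\tH)\geq3(m-1)(m-2)/2$ occurs on a double cover of the Fermat curve of degree $m$, at a ramification point over a total flex.
\end{corollary}
\begin{proof}
The curve is $y^m=F(x,z)$, where $F$ is a binary form with $m$ distinct roots. Moving one root to infinity gives an equation $y^m=p(x)$, with $p$ monic and separable of degree $m-1$. This has the form \eqref{curve}, and the line at infinity meets the curve only at $P$.
\end{proof}

The bound $3\gamma$ cannot be replaced by $(3-\epsilon)\gamma$ for any $\epsilon>0$.

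\begin{proposition}\label{sharp}
Let $a\geq4$ be even, $H=\la a,a+1\ra$, $\gamma=a(a-1)/2$ and $n=(a-3)(a+1)$. The numerical semigroup
$$\tH=2H\cup\bigl(n+2(H\setminus\{0\})\bigr)$$
has genus $3\gamma-(a+2)/2$ and is not of double covering type.
\end{proposition}
\begin{proof}
Since $n\in H$, the set $\tH$ is a semigroup. Its genus is $2\gamma+(n+1)/2$, and $n=2\gamma-a-3$.

Suppose that $\tH$ is of double covering type over some $(C,P)$. As $H$ is symmetric, $K_C\sim(2\gamma-2)P$. Take a rational function $y$ of trace zero with pole order $n$ at $\tP$. The trace zero functions regular away from $\tP$ form a module $y\,\Gamma(C\setminus\{P\},\cO_C(D))$, where $D$ is a divisor on $C\setminus\{P\}$ whose sections have the pole orders $H\setminus\{0\}$. Thus $\deg D=-1$ and $h^0(D+K_C)=\gamma-1$. By Riemann--Roch, $D\sim-Q$ for a point $Q$, and $Q\neq P$ because $h^0(D+P)=0$. After changing $y$ we may assume $D=-Q$.

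On $C\setminus\{P\}$ the branch divisor is $\operatorname{div}(y^2)+2Q$. It is reduced, so $y^2\in H^0(nP+2Q)$ has a pole at $Q$. On the other hand $K_C-nP\sim(a+1)P$, and $H^0((a+1)P)$ generates the ring of functions on $C\setminus\{P\}$. Hence $2Q$ imposes two conditions on this space. Riemann--Roch gives $h^0(nP+2Q)=h^0(nP)$, a contradiction.
\end{proof}

For $a=4$ this is $\la8,10,13,15\ra$, which Eisenbud and Schreyer \cite{ES} showed to be non-Weierstrass.

\section{Numerical semigroups $\tH$ with $g(d_N(\tH))\leq2$}

\begin{theorem}\label{low}
Let $(C,P)$ be any pointed curve of genus at most $2$. Every $N$-balanced numerical semigroup $\tH$ with $d_N(\tH)=H(P)$ is of $N$-covering type over $(C,P)$. In particular, every $N$-balanced semigroup with $g(d_N(\tH))\leq2$ is Weierstrass.
\end{theorem}
\begin{proof}
There are four numerical semigroups $H$ of genus at most $2$, all of them Weierstrass. We check the hypothesis of Corollary \ref{allsets}. It is trivial for $H=\NI$. For $H=\la2,3\ra$ and $H=\la2,5\ra$ the pointed curve has the form \eqref{curve}.

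Let $H=\la3,4,5\ra$, and let $P'\neq P$ be the hyperelliptic conjugate of $P$. Take general points $Q_1$ and $Q_2$. By Riemann--Roch, the divisors $0$, $P'$, $Q_1$ and $Q_1+Q_2$ give the sets $H$, $H\cup\{1\}$, $H\cup\{2\}$ and $\NI$ respectively. These are all the $H$-sets.
\end{proof}

\section{Numerical semigroups $\tH$ with $d_N(\tH)=\la\gamma+1,\ldots,2\gamma+1\ra$}

When $N\geq3$, two residue classes of $\tH$ can impose incompatible conditions on the base curve. For this reason the theorems of \cite{Ko1} and \cite{KK1} do not extend to any higher degree.

\begin{theorem}\label{high}
Let $N\geq3$, $\gamma\geq3$ and $H=\la\gamma+1,\ldots,2\gamma+1\ra$. There are infinitely many $N$-balanced numerical semigroups $\tH$ with $d_N(\tH)=H$ which are not Weierstrass.
\end{theorem}
\begin{proof}
Put $E_1=H\cup\{1\}$, $E_2=H\cup\{2\}$, and $E_i=H$ for $3\leq i\leq r$. Take $n_1\equiv1\bmod N$ and set $n_{i+1}=n_i+N(2\gamma+3)+1$. For all sufficiently large $n_1$, the set
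$$\tH=NH\cup\bigcup_{i=1}^r(n_i+NE_i)$$
is an $N$-balanced numerical semigroup. Suppose that it is Weierstrass. Take $(C,P)$ and $\cF$ as in Theorem \ref{criterion}, and put $M=\Gamma(C\setminus\{P\},\cF)$.

For $i=1,2$ choose $m_i,m_i'\in M$ with $\nu(m_i)=n_i$ and $\nu(m_i')=n_i+Ni$. Set
$$M_1=Rm_1+km_1',\qquad M_2=M_1+Rm_2+km_2'.$$
The space $M_i$ attains every value in $V(\cF)$ below $n_{i+1}$, so it contains all elements of $M$ with such a value. The algebra $R$ is generated by functions $f$ with $\rho(f)\leq2\gamma+1$, and these satisfy $\nu(fm_i')<n_{i+1}$. Hence $M_1$ and $M_2$ are $R$-modules.

The one-dimensional module $M_1/Rm_1$ is killed by the maximal ideal of a point $Q_1\neq P$. Thus $m_1'=f_1m_1$, where $\rho(f_1)=1$ and $f_1\in M(Q_1)$. Similarly $M_2/(M_1+Rm_2)$ is killed by the maximal ideal of a point $Q_2\neq P$. The elements $m_1$ and $m_2$ are independent over $k(C)$, since their values differ modulo $N$. It follows that $m_2'=f_2m_2+f'm_1$ with $f_2\in M(Q_2)$ and $f'\in k(C)$. Comparison of values modulo $N$ gives $\rho(f_2)=2$.

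Since $1$ and $2$ are gaps of $H$, the polar divisors of $f_1$ and $f_2$ are exactly $P+Q_1$ and $2P+Q_2$. Their degrees are coprime, so $(f_1,f_2)$ maps $C$ birationally onto a curve of bidegree $(2,3)$ in $\mathbb P^1\times\mathbb P^1$. This forces $\gamma\leq2$, a contradiction.
\end{proof}

\end{document}
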